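\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\LRB}{\mathsf{LRB}}
\newcommand{\RRB}{\mathsf{RRB}}
\newcommand{\dm}{\mathsf{d}}
\newcommand{\ini}{\mathsf{ini}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

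\title{The saturated varieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety of semigroups is \emph{saturated} when every semigroup epimorphism whose domain lies in the variety is surjective. We prove that a variety is saturated if and only if it contains none of the following three varieties: left regular bands, right regular bands, and commutative semigroups satisfying $x^2\approx 0$. This solves a problem that goes back to the work of Higgins and Khan in the early 1980s and was open even for varieties of bands. The condition can be read off any axiomatization. We also characterize the varieties of semigroups that are closed under epimorphisms. As a consequence, a variety of monoids, commutative or not, is saturated precisely when it consists of inverse monoids. The key construction embeds an arbitrary semigroup into an epimorphic extension of a left regular band.
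\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Dominions and epimorphisms}
Let $A$ be a subsemigroup of a semigroup $B$, in symbols $A\leq B$. The \emph{dominion} $\dm(A,B)$ consists of the elements $b\in B$ such that any two semigroup homomorphisms $g,h\colon B\to C$ that agree on $A$ also agree on $b$. When $\dm(A,B)=B$, we call $A$ \emph{dense} in $B$, and $B$ an \emph{epimorphic extension} of $A$. Thus the epimorphisms of the category of semigroups are the homomorphisms with dense image. They need not be surjective: for instance, $\langle\mathbb N;+\rangle$ is dense in $\langle\mathbb Z;+\rangle$.

By Isbell's Zigzag Theorem \cite{Isb66}, the elements of $\dm(A,B)$ are the values taken on $A$ by certain definable partial functions. These are \emph{implicit operations} in the sense of Carai, Kurtzhals, and Moraschini \cite{CKM25}. Hence $A$ is dense in $B$ when it generates $B$ by means of implicit operations.

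\subsection*{Saturated and epimorphically closed varieties}
A semigroup is \emph{saturated} when it has no proper epimorphic extension. A variety $\K$ of semigroups is called
\benroman
\item \emph{saturated} when all its members are saturated or, equivalently, when every epimorphism with domain in $\K$ is surjective;
\item \emph{epimorphically closed} when it contains all epimorphic extensions of its members.
\eroman
The first property implies the second. The problem of determining the varieties with these properties was studied systematically by Higgins and Khan. Higgins \cite{Hig84} found a necessary condition for each of them. He showed that his condition for saturation is sufficient for heterotypical varieties, and gave a stronger condition that is sufficient in general. Saturation was also characterized for commutative varieties \cite{Hig83a} and for permutative ones \cite{Kha85b}. Khan \cite{Kha85a} proved that a variety is epimorphically closed whenever it satisfies a permutation identity that moves the first or the last variable. On the other hand, Higgins' necessary conditions are not sufficient, because there is a band that is not saturated \cite{Hig83b}.

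More recently, Almeida and Shah \cite{AS25} solved the analogous problems for pseudovarieties and epimorphisms between finite semigroups. They describe the classification of saturated varieties as ``wide open'', and point out that it is unknown even for varieties of bands. For varieties of commutative monoids, Carai, Kurtzhals, and Moraschini \cite{CKM26} showed that the surjectivity of epimorphisms, as well as the existence of a Beth companion, is equivalent to consisting of inverse monoids.

\subsection*{The main results}
Consider the varieties of semigroups
\begin{align*}
\N&:\quad x^2\approx 0,\quad xy\approx yx;\\
\LRB&:\quad x^2\approx x,\quad xyx\approx xy&&\text{(left regular bands)};\\
\RRB&:\quad x^2\approx x,\quad xyx\approx yx&&\text{(right regular bands)}.
\end{align*}
Our main result (Theorem \ref{T:saturated}) is the following classification:
\begin{center}
\emph{a variety of semigroups is saturated if and only if\\ it contains none of $\N$, $\LRB$, and $\RRB$.}
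\end{center}
The word problems of these three varieties are elementary, so saturation can be decided by inspecting any finite axiomatization. In particular, a variety of bands is saturated exactly when it consists of normal bands.

Our second result (Theorem \ref{T:closed}) describes the epimorphically closed varieties. They are the variety of all semigroups, the saturated varieties, and the permutative varieties whose equations meet a syntactic condition that we call \emph{stability}. For monoids both answers become simpler (Theorem \ref{T:monoids}). A variety of monoids is saturated if and only if it is inverse, and a proper variety of monoids is epimorphically closed if and only if it is inverse or commutative.

Throughout, dominions are computed in the class of all semigroups. For varieties of commutative monoids they coincide with the dominions computed inside the variety \cite[Thm.~3.2]{CKM26}. In general they do not, and we make no claim about the latter. For instance, dominions computed inside $\LRB$ are trivial \cite{Ima76}.

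\subsection*{Left regular bands}
The obstruction $\N$ is due to Higgins. The other two come from the fact that \emph{every semigroup embeds into an epimorphic extension of a left regular band} (Theorem \ref{T:lrb}). The band in question consists of decreasing partial retractions of a poset onto downsets. To show that there is no further obstruction, we combine the theory of varieties of finite degree \cite{SS81,Ver08} with a reduction used in \cite{AS25} for finite semigroups. This leaves us with strong semilattices of completely simple semigroups, which are saturated. Lastly, the permutative case of the second result rests on a generic epimorphic extension built from rational intervals.

\section{Semigroups}

\subsection{Basic concepts}
For subsets $X,Y$ of a semigroup $A$, we let $XY=\{ab:a\in X,\ b\in Y\}$, and $X^n$ is the product of $n$ copies of $X$. We write $A^I$ for the monoid obtained by adding a new neutral element $1$ to $A$.

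A \emph{word} is a nonempty product of variables. It is \emph{linear} when no variable occurs in it twice. The word $\ini(u)$ is obtained from $u$ by keeping only the first occurrence of each variable, and $\fin(u)$ by keeping only the last. As usual, $u\approx 0$ abbreviates $uz\approx u\approx zu$, where $z$ is a new variable.

\subsection{Varieties}
Let $\mathsf S$ be the variety of all semigroups, and $\Z$ the one defined by $x^2\approx 0$ and $xyx\approx 0$. The following descriptions are standard (for bands, see \cite{PR99}).

\begin{Proposition}\label{P:words}
For all words $u$ and $v$,
\benroman
\item $\Z\vDash u\approx v$ if and only if $u=v$ or neither word is linear;
\item $\N\vDash u\approx v$ if and only if $v$ is a rearrangement of $u$ or neither word is linear;
\item $\LRB\vDash u\approx v$ if and only if $\ini(u)=\ini(v)$;
\item $\RRB\vDash u\approx v$ if and only if $\fin(u)=\fin(v)$.
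\eroman
Moreover, $\LRB$ is generated by the three-element band $\{1,a,b\}$ with neutral element $1$ in which $ab=a$ and $ba=b$, and $\RRB$ is generated by its dual.
\end{Proposition}

The varieties that do not contain $\N$ are said to have \emph{finite degree}. The next result combines \cite[Thm.~2]{SS81} and \cite[Prop.~2.11]{Ver08}; it is stated in this form in \cite[Sec.~2]{GV16}.

\begin{Theorem}\label{T:degree}
A variety of semigroups does not contain $\N$ if and only if it satisfies an equation
\begin{equation}\label{E:degree}
x_1\cdots x_n\approx x_1\cdots x_{i-1}(x_i\cdots x_j)^{m+1}x_{j+1}\cdots x_n
\end{equation}
with $1\leq i\leq j\leq n$ and $m\geq 1$.
\end{Theorem}

A variety is \emph{permutative} when it satisfies some $u\approx v$ with $u$ linear and $v\neq u$ a rearrangement of $u$. For $k\geq 1$ let $\pi_k$ be the equation
\[
x_1\cdots x_k\,yy'\,z_1\cdots z_k\approx x_1\cdots x_k\,y'y\,z_1\cdots z_k.
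\]
It allows us to permute all the letters of a word, except for the first $k$ and the last $k$. The following is a theorem of Putcha and Yaqub \cite{PY71}.

\begin{Theorem}\label{T:PY}
A variety of semigroups is permutative if and only if it satisfies $\pi_k$ for some $k\geq 1$.
\end{Theorem}

\subsection{Completely regular semigroups}
A semigroup is \emph{completely regular} when it is a union of groups. Such a semigroup is a semilattice of completely simple semigroups, and it is called \emph{Clifford} when these components are groups. Clifford semigroups are inverse.

We say that $A$ is a \emph{strong semilattice} of semigroups $A_\alpha$, indexed by a meet semilattice $Y$, when $A$ is their disjoint union and there are homomorphisms $\phi_{\alpha,\beta}\colon A_\alpha\to A_\beta$ for $\beta\leq\alpha$ such that $\phi_{\alpha,\alpha}$ is the identity, $\phi_{\beta,\gamma}\circ\phi_{\alpha,\beta}=\phi_{\alpha,\gamma}$, and
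\[
ab=\phi_{\alpha,\alpha\beta}(a)\,\phi_{\beta,\alpha\beta}(b)\quad\text{for all }a\in A_\alpha\text{ and }b\in A_\beta.
\]
We need the following structure theorem (see \cite[Sec.~IV.1]{PR99}).

\begin{Theorem}\label{T:strong}
Let $A$ be a completely regular semigroup such that $eAe$ is Clifford for every idempotent $e$. Then $A$ is a strong semilattice of completely simple semigroups.
\end{Theorem}

In a strong semilattice, we write $a^\beta=\phi_{\alpha,\alpha\beta}(a)$ for $a\in A_\alpha$ and $\beta\in Y$.

\begin{Proposition}\label{P:restriction}
Let $A$ be a strong semilattice of completely simple semigroups, $a\in A_\alpha$, $c\in A$, and $\beta,\gamma\in Y$. Then
\benroman
\item $a^\alpha=a$, $(a^\beta)^\gamma=a^{\beta\gamma}$, and $a^\beta c=(ac)^\beta=ac^\beta$;
\item if $\beta\leq\alpha$, then $c^\beta=c\,a\,t^\beta$ for some $t\in A$.
\eroman
\end{Proposition}

\begin{proof}
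Condition (i) follows from the definitions. For (ii), let $c\in A_\delta$. The elements $c^\beta$ and $a^{\beta\delta}$ lie in the completely simple semigroup $A_{\beta\delta}$, and their product is $(ca)^\beta$. In a completely simple semigroup, a product generates the same right ideal as its first factor. Hence $c^\beta=(ca)^\beta t=c\,a\,t^\beta$ for some $t$.
\end{proof}

\begin{Proposition}\label{P:structure}
Let $\K$ be a variety containing none of $\N$, $\LRB$, and $\RRB$. Let $A\in\K$, and let $E$ be the set of idempotents of $A$. Then
\benroman
\item $A^n\subseteq AEA$ for some $n\geq 1$;
\item $eAe$ is Clifford for every $e\in E$;
\item the subsemigroup $EAE$ is a strong semilattice of completely simple semigroups.
\eroman
\end{Proposition}

\begin{proof}
By Theorem \ref{T:degree}, $A$ satisfies an equation \eqref{E:degree}. Identifying all its variables, we see that $A$ is periodic.

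(i): Consider a product $a_1\cdots a_n$ and let $c=a_i\cdots a_j$. Every power of $c$ is a product of $j-i+1$ elements. So repeated use of \eqref{E:degree} lets us replace the factor $c$ by $c^{(m+1)^r}$, for any $r$. For large $r$ this power lies in a subgroup, and hence in the ideal $AEA$.

(ii): Let $e,f\in E$ and $c\in eAf$. In \eqref{E:degree}, give $x_i$ the value $c$, the earlier variables the value $e$, and the later ones the value $f$. This yields $c=c^{m+1}$. Therefore $EAE$ and each $eAe$ are completely regular. If $eAe$ is not Clifford, one of its completely simple components is not a group. Then it contains distinct idempotents $a,b$ such that either $ab=a$ and $ba=b$, or $ab=b$ and $ba=a$. Neither of them can be the neutral element $e$. By Proposition \ref{P:words}, the subsemigroup $\{e,a,b\}$ generates $\LRB$ or $\RRB$, contrary to the assumption.

(iii): As $e(EAE)e=eAe$ for each $e\in E$, Theorem \ref{T:strong} applies to $EAE$.
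\end{proof}

\section{Isbell's Zigzag Theorem}

Let $A\leq B$. A \emph{zigzag} of length $m\geq 0$ over $A$ consists of elements $a_0,\dots,a_{2m}\in A$ and $p_1,\dots,p_m,q_0,\dots,q_{m-1}\in B$ such that, with $p_0=q_m=1$ in $B^I$,
\begin{equation}\label{E:zigzag}
p_ia_{2i}=p_{i+1}a_{2i+1}\quad\text{and}\quad a_{2i+1}q_i=a_{2i+2}q_{i+1}\qquad\text{for }0\leq i<m.
\end{equation}
The \emph{value} of the zigzag is the element
\begin{equation}\label{E:value}
a_0q_0=p_1a_1q_0=p_1a_2q_1=\dots=p_ma_{2m}.
\end{equation}
In these terms, Isbell's theorem reads as follows (see \cite[Thm.~2.3]{Isb66}).

\begin{Theorem}\label{T:zigzag}
An element of $B$ belongs to $\dm(A,B)$ if and only if it is the value of a zigzag over $A$.
\end{Theorem}

Zigzags of length $1$ give the implication
\begin{equation}\label{E:short}
a,\ pa,\ aq\in A\ \Longrightarrow\ paq\in\dm(A,B).
\end{equation}
We use freely that $\dm(A,B)$ is a subsemigroup of $B$, and that $h[A]$ is dense in $h[B]$ whenever $A$ is dense in $B$ and $h$ is a homomorphism. The next facts are well known; we include their short proofs.

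\begin{Proposition}\label{P:dense}
Let $A$ be dense in $B$ and $n\geq 1$. Then
\benroman
\item every $b\in B$ is the value of a zigzag with $p_1,\dots,p_m,q_0,\dots,q_{m-1}\in B-A$;
\item $B-A\subseteq A^nBA^n$;
\item $B^n\subseteq B^IA^n\cap A^nB^I$;
\item if $A$ is commutative, then so is $B$.
\eroman
\end{Proposition}

\begin{proof}
(i): Take a zigzag of least length with value $b$. If $p_i\in A$ for some $i\geq 1$, then $p_ia_{2i},a_{2i+1},\dots,a_{2m}$ give a shorter one. The argument for $q_i$ is dual.

(ii): If $b\notin A$, the zigzag in (i) has positive length. Hence \eqref{E:value} gives $b\in A(B-A)$ and $b\in(B-A)A$. Now iterate.

(iii): Consider a product of $n$ elements of $B$. If they all lie in $A$, there is nothing to prove. Otherwise apply (ii) to the last factor outside $A$, and to the first one.

(iv): If $c\in B$ commutes with all elements of $A$ and $b$ is the value of a zigzag, then
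\[
cb=ca_0q_0=a_0cq_0=p_1a_1cq_0=p_1ca_1q_0=p_1ca_2q_1=\dots=p_ma_{2m}c=bc.
\]
Apply this first to $c\in A$, and then to an arbitrary $c\in B$.
\end{proof}

\section{Nonsurjective epimorphisms}

\subsection{Left regular bands}

\begin{Theorem}\label{T:lrb}
Every semigroup embeds into a proper epimorphic extension of a left regular band. The same holds for right regular bands.
\end{Theorem}

\begin{proof}
By duality it suffices to treat left regular bands. Given a semigroup $T$, let $X=T^I$ and $\Omega=X\times\{2,3,4,\dots\}$. Order $\Omega$ by
\[
\langle x,i\rangle<\langle y,j\rangle\iff i\text{ is a proper divisor of }j.
\]
A \emph{block} is a set $X\times F\subseteq\Omega$ with $F$ finite and nonempty. We write partial maps on the right, compose them from left to right, and identify them with their graphs. The identity map of a set $U$ is denoted by $1_U$.

Let $B$ be the semigroup of partial maps on $\Omega$ whose domain and range are contained in a block. It contains all maps from $X\times\{2\}$ to itself. Hence $T$ embeds into $B$. Let $A$ be the set of all $a\in B$ such that
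\benroman
\item $\omega a\leq\omega$ for every $\omega$ in the domain of $a$;
\item the range of $a$ is a downset;
\item $a$ is defined at, and fixes, every point of its range.
\eroman
Clearly $A\neq B$.

\begin{Claim}
The set $A$ is a subsemigroup of $B$ and a left regular band.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $a,a'\in A$ have ranges $U$ and $U'$. The map $aa'$ satisfies (i). Whenever $\omega aa'$ is defined, it lies in $U'$. It also lies in $U$, because $\omega aa'\leq\omega a\in U$. Moreover, $aa'$ fixes every point of the downset $U\cap U'$. So $aa'$ belongs to $A$ and has range $U\cap U'$. By (iii) we have $aa=a$ and $aa'a=aa'$.
\end{proof}

\begin{Claim}\label{C:gadget}
Let $U$ and $V$ be disjoint blocks that are downsets. Then every partial map $s$ from $U$ to $V$ belongs to $\dm(A,B)$.
\end{Claim}

\begin{proof}[Proof of the Claim]
A finite set of positive integers has infinitely many common multiples. So there are a block $W$, all of whose points lie strictly above all points of $U\cup V$, and a bijection $h\colon U\to W$. Define
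\[
a=1_{U\cup V}\cup h^{-1},\qquad a'=1_{U\cup V}\cup h^{-1}s,\qquad r=s\cup 1_V.
\]
These are partial maps, because $U$, $V$, and $W$ are pairwise disjoint. The maps $1_U$, $1_V$, $a$, and $a'$ belong to $A$. Both $ar$ and $a'r$ are equal to $s\cup 1_V\cup h^{-1}s$. Therefore
\[
1_U=ha,\qquad ar=a'r,\qquad ha'=s=s1_V,\qquad 1_Vr=1_V.
\]
These are the equations \eqref{E:zigzag} for $m=2$ and
\[
\langle a_0,\dots,a_4\rangle=\langle 1_U,a,a',1_V,1_V\rangle,\qquad p_1=h,\quad p_2=s,\quad q_0=q_1=r.
\]
The value of this zigzag is $1_Ur=s$.
\end{proof}

Now let $s\in B$. Its domain and range are contained in $U=X\times\{2,\dots,n\}$ for some $n\geq 2$. Let $V=X\times F$, where $F$ is a set of $n-1$ primes larger than $n$. Then $U$ and $V$ are disjoint downsets, and there is a bijection $g\colon U\to V$. By Claim \ref{C:gadget}, both $g$ and the partial map $g^{-1}s$ from $V$ to $U$ belong to $\dm(A,B)$. So does their product $s$. Hence $A$ is dense in $B$.
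\end{proof}

\subsection{Nilsemigroups}
That $\N$ is not saturated, and that no proper epimorphically closed variety contains $\Z$, are reformulations of results of Higgins \cite{Hig83a,Hig84}. We give direct constructions. The first is a variant of \cite[Exa.~3.1]{Isb66}, and the second will be needed again in Section \ref{S:closed}.

\begin{Proposition}\label{P:Z}
Every semigroup embeds into an epimorphic extension of a member of $\Z$.
\end{Proposition}

\begin{proof}
Given a semigroup $T$, let $B=(\mathbb Z\times T^I\times\mathbb Z)\cup\{0\}$, where $\langle i,s,j\rangle\langle j,t,k\rangle=\langle i,st,k\rangle$ and all other products are $0$. Then $T$ embeds into $B$. The triples $\langle i,s,j\rangle$ with $i<j$ form, together with $0$, a subsemigroup $A$. The factors of a nonzero product in $A$ have distinct first coordinates, so $A\in\Z$. For $k<\min\{i,j\}$ and $l>\max\{i,j\}$ we have
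\[
\langle i,s,j\rangle=\langle i,s,k\rangle\langle k,1,l\rangle\langle l,1,j\rangle.
\]
By \eqref{E:short}, $A$ is dense in $B$.
\end{proof}

Let $R$ be the set of rationals between $0$ and $1$, inclusive, and let $Y$ be a possibly empty set of variables. For a finite set $D=\{0=r_0<\dots<r_\ell=1\}\subseteq R$, let $F_D$ be the free semigroup on $Y$ and the symbols $[r_{i-1},r_i]$ with $1\leq i\leq\ell$. We call these symbols the \emph{atoms} of $D$. If $D\subseteq D'$, we embed $F_D$ into $F_{D'}$ by fixing $Y$ and sending each atom to the product, from left to right, of the atoms into which $D'$ divides it. Let $G_Y$ be the directed union of the semigroups $F_D$. It is generated by $Y$ and elements $[p,q]$, for $p<q$ in $R$, which satisfy $[p,q][q,r]=[p,r]$.

Define $f\colon R\to\mathbb Z$ by $f(0)=0$ and $f(i/j)=(-1)^jj$ for each positive reduced fraction $i/j$. Denominators that are powers of $2$ and of $3$ show that $f$ is unbounded above and below on every nondegenerate interval. There is a homomorphism $\mu\colon G_Y\to\langle\mathbb Z;+\rangle$ such that
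\[
\mu([p,q])=f(q)-f(p)\quad\text{and}\quad\mu(y)=0\text{ for }y\in Y.
\]
Note that $\mu([0,1])=-1$. Let $H_Y$ be the subsemigroup $\{g\in G_Y:\mu(g)\geq 0\}$. Given a variety $\K$, let $\theta_\K$ be the congruence of $G_Y$ generated by the pairs obtained by evaluating the two sides of an equation valid in $\K$ at elements of $H_Y$. We write $H_Y/\theta_\K$ for the image of $H_Y$ in $G_Y/\theta_\K$.

\begin{Proposition}\label{P:generic}
For every variety $\K$ the following hold.
\benroman
\item $H_Y/\theta_\K$ belongs to $\K$ and is dense in $G_Y/\theta_\K$.
\item If $\langle g,g'\rangle\in\theta_\K$, there are a finite $D$ and words $g=g_0,\dots,g_r=g'$ in $F_D$ such that, for each $j<r$,
\[
g_j=p_js_jq_j\quad\text{and}\quad g_{j+1}=p_jt_jq_j,
\]
where $p_j,q_j\in F_D^I$ and $s_j,t_j\in F_D\cap H_Y$, and $\K\vDash s_j\approx t_j$ when the atoms are read as variables.
\eroman
\end{Proposition}

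\begin{proof}
(i): Membership in $\K$ holds by the definition of $\theta_\K$. Given $p<q$ in $R$, choose $p<r<s<q$ with $f(r)\leq\min\{f(p),f(q)\}$ and $f(s)\geq\max\{f(p),f(q)\}$. Then $[r,s]$, $[p,s]$, and $[r,q]$ belong to $H_Y$. By \eqref{E:short}, the element $[p,q]=[p,r][r,s][s,q]$ belongs to $\dm(H_Y,G_Y)$. As $Y\subseteq H_Y$, it follows that $H_Y$ is dense in $G_Y$. Density passes to the quotient.

(ii): Join $g$ to $g'$ by finitely many elementary transitions, and choose $D$ such that $F_D$ contains all the elements involved, including the values given to variables.
\end{proof}

\begin{Corollary}\label{C:N}
The variety $\N$ is not saturated.
\end{Corollary}

\begin{proof}
Let $Y=\emptyset$ and suppose that $\langle[0,1],g\rangle\in\theta_\N$. In each $F_D$ the element $[0,1]$ is a linear word. By Propositions \ref{P:generic}(ii) and \ref{P:words}(ii), $g$ is a rearrangement of this word for some $D$. Hence $\mu(g)=-1$ and $g\notin H_Y$. So the epimorphic extension in Proposition \ref{P:generic}(i) is proper.
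\end{proof}

\section{Saturated varieties}

This section is devoted to the main result.

\begin{Theorem}\label{T:saturated}
Let $\K$ be a variety of semigroups, axiomatized by a set of equations $\Sigma$. The following are equivalent:
\benroman
\item $\K$ is saturated;
\item $\K$ contains none of $\N$, $\LRB$, and $\RRB$;
\item $\Sigma$ contains three equations, not necessarily distinct, of the following kinds:
\begin{enumerate}[\normalfont (a)]
\item one in which a side is linear and the other side is not a rearrangement of it;
\item one of the form $u\approx v$ with $\ini(u)\neq\ini(v)$;
\item one of the form $u\approx v$ with $\fin(u)\neq\fin(v)$.
\end{enumerate}
\eroman
\end{Theorem}

The proof requires two propositions. The first is close to Higgins' work on generalized inverse and locally inverse semigroups \cite{Hig81,Hig85}. We claim no novelty for it, but give a direct proof.

\begin{Proposition}\label{P:strongsat}
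Every strong semilattice of completely simple semigroups is saturated.
\end{Proposition}

\begin{proof}
Let $A$ be such a semigroup, with semilattice $Y$, and let $A$ be dense in $B$. Consider $b\in B$ and a zigzag with value $b$. Since $A$ is completely regular, there are idempotents $e,f\in A$ with $ea_0=a_0$ and $a_{2m}f=a_{2m}$. Then $eb=b=bf$ by \eqref{E:value}. As $b$ is arbitrary, this shows that $B=AB=BA$.

Replace each $p_i$ by $ep_i$ and each $q_i$ by $q_if$. Now all of them lie in $B$, with $p_0=e$ and $q_m=f$. The equations \eqref{E:zigzag} still hold, and all the products $p_ia_{2i}q_i$ and $p_{i+1}a_{2i+1}q_i$ are still equal to $b$.

Let $\beta\in Y$ and $i<m$. Write $q_i=cz$ with $c\in A$ and $z\in B$. By Proposition \ref{P:restriction}(i),
\[
p_ia_{2i}^\beta q_i=p_ia_{2i}c^\beta z=p_{i+1}a_{2i+1}c^\beta z=p_{i+1}a_{2i+1}^\beta q_i.
\]
Dually, $p_{i+1}\in BA$ gives $p_{i+1}a_{2i+1}^\beta q_i=p_{i+1}a_{2i+2}^\beta q_{i+1}$. Consequently,
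\begin{equation}\label{E:beta}
e^\beta b=p_0a_0^\beta q_0=p_1a_1^\beta q_0=p_1a_2^\beta q_1=\dots=p_ma_{2m}^\beta q_m.
\end{equation}
Let $a_j\in A_{\alpha_j}$. For $\beta=\alpha_j$, the term of \eqref{E:beta} that involves $a_j$ is equal to $b$. So $e^{\alpha_j}b=b$ for every $j$. From now on let $\beta=\alpha_0\cdots\alpha_{2m}$. Then $e^\beta=e^{\alpha_0}\cdots e^{\alpha_{2m}}$, whence
\[
b=e^\beta b=p_ma_{2m}^\beta f.
\]

It therefore suffices to prove by induction that $p_ia_{2i}^\beta\in A$ for all $i\leq m$. This holds for $i=0$, because $p_0=e$. Suppose that it holds for some $i<m$, and write $p_{i+1}=zc$ with $z\in B$ and $c\in A$. By Proposition \ref{P:restriction}(ii) there is $t\in A$ with $c^\beta=c\,a_{2i+1}t^\beta$. Then
\[
p_{i+1}a_{2i+2}^\beta=zc^\beta a_{2i+2}=p_{i+1}a_{2i+1}t^\beta a_{2i+2}=p_ia_{2i}t^\beta a_{2i+2}=(p_ia_{2i}^\beta)\,t\,a_{2i+2}\in A.\qedhere
\]
\end{proof}

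For finite $A$, the next reduction appears in \cite[Lem.~1.2]{AS25}, and the argument below is essentially the same.

\begin{Proposition}\label{P:reduction}
Let $A$ be a semigroup with set of idempotents $E$. If $A^n\subseteq AEA$ for some $n$ and $EAE$ is saturated, then $A$ is saturated.
\end{Proposition}

\begin{proof}
Let $A$ be dense in $B$. By Proposition \ref{P:dense}(ii),
\begin{equation}\label{E:outside}
B-A\subseteq A^nBA^n\subseteq A(EBE)A.
\end{equation}
We show that $EAE$ is dense in $EBE$. Let $b=ebf$ with $e,f\in E$, and take a zigzag with value $b$ as in Proposition \ref{P:dense}(i). By \eqref{E:outside}, for $0\leq i\leq m$ we can write
\[
ep_i=p_i'u_i\quad\text{and}\quad q_if=v_iq_i',\qquad\text{where }p_i',q_i'\in EBE,\ u_i\in EA,\ v_i\in AE.
\]
Here we take $p_0'=u_0=e$ and $q_m'=v_m=f$. The elements
\[
a_{2i}'=u_ia_{2i}v_i\quad\text{and}\quad a_{2i+1}'=u_{i+1}a_{2i+1}v_i
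\]
belong to $EAE$, and for $i<m$ we have
\begin{align*}
p_i'a_{2i}'&=ep_ia_{2i}v_i=ep_{i+1}a_{2i+1}v_i=p_{i+1}'a_{2i+1}',\\
a_{2i+1}'q_i'&=u_{i+1}a_{2i+1}q_if=u_{i+1}a_{2i+2}q_{i+1}f=a_{2i+2}'q_{i+1}'.
\end{align*}
Since $p_0'a_0'=a_0'$ and $a_{2m}'q_m'=a_{2m}'$, we may replace $p_0'$ and $q_m'$ by $1$. The result is a zigzag in $EBE$ over $EAE$, with value $a_0'q_0'=ea_0q_0f=b$.

Thus $EAE$ is dense in $EBE$, and so $EBE=EAE\subseteq A$. Now \eqref{E:outside} gives $B-A\subseteq A$, that is, $B=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:saturated}]
(i)$\Rightarrow$(ii): By Corollary \ref{C:N} and Theorem \ref{T:lrb}, each of the three varieties has a member that is not saturated.

(ii)$\Rightarrow$(i): Let $A\in\K$, with set of idempotents $E$. By Propositions \ref{P:structure}(iii) and \ref{P:strongsat}, the semigroup $EAE$ is saturated. By Propositions \ref{P:structure}(i) and \ref{P:reduction}, so is $A$.

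(ii)$\Leftrightarrow$(iii): A variety fails to be contained in $\K$ exactly when it refutes some member of $\Sigma$. Now apply Proposition \ref{P:words}.
\end{proof}

\begin{exa}
The equation $xyz\approx xzyxz$ is of all three kinds (a), (b), and (c), so it defines a saturated variety. The equation $xy\approx xyx$ is not of kind (b), so the variety it defines is not saturated. An equation whose two sides contain different sets of variables is of kinds (b) and (c), and so is a nontrivial permutation identity. This explains why (a) alone characterizes saturation for heterotypical varieties \cite{Hig84} and for permutative ones \cite{Kha85b}.
\qed
\end{exa}

A band is \emph{normal} when it satisfies $xyzx\approx xzyx$ or, equivalently, when it is a strong semilattice of rectangular bands (see \cite{PR99}).

\begin{Corollary}
For a variety of bands, being saturated, being epimorphically closed, and consisting of normal bands are equivalent.
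\end{Corollary}

\begin{proof}
Normal bands are saturated by Proposition \ref{P:strongsat}, and saturated varieties are epimorphically closed. An epimorphically closed variety of bands contains neither $\LRB$ nor $\RRB$ by Theorem \ref{T:lrb}, and it does not contain $\N$. So its members are normal by Proposition \ref{P:structure}(iii).
\end{proof}

\section{Epimorphically closed varieties}\label{S:closed}

Let $\K$ be a variety satisfying $\pi_k$. We denote by $\K_k$ the variety axiomatized by $\pi_k$ and the equations
\[
z_1\cdots z_k\,u\approx z_1\cdots z_k\,v\quad\text{and}\quad u\,z_1\cdots z_k\approx v\,z_1\cdots z_k,
\]
where $u\approx v$ is valid in $\K$ and $z_1,\dots,z_k$ are new variables. Thus, in $\K_k$, an equation of $\K$ may be applied to any factor of a word that has at least $k$ letters on one of its sides.

Once a variable $x$ is fixed, we write $u[w]$ for the result of substituting $w$ for $x$ in $u$. We also let
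\[
w_{n,m}=x_1\cdots x_n\,y^m\,z_1\cdots z_n,
\]
where the variables are distinct and new. An equation $u\approx v$ valid in $\K$ is \emph{$k$-stable in $\K$} when, for every variable $x$ that occurs in it, one of the following holds:
\begin{enumerate}[\normalfont (S1)]
\item $\K_k\vDash u[w_{n,1}]\approx v[w_{n,1}]$ for some $n\geq 1$;
\item $\K_k\vDash u[w_{n,1}]\approx u[w_{n,m}]$ and $\K_k\vDash v[w_{n,1}]\approx v[w_{n,m}]$ for some $n\geq 1$ and $m\geq 2$.
\end{enumerate}
Both conditions persist when $n$ increases, since a variable may be replaced by a product of new variables.

\begin{Theorem}\label{T:closed}
A variety $\K$ of semigroups is epimorphically closed if and only if one of the following holds:
\benroman
\item $\K=\mathsf S$;
\item $\K$ contains none of $\N$, $\LRB$, and $\RRB$;
\item for some $k$, the variety $\K$ satisfies $\pi_k$ and is axiomatized by equations that are $k$-stable in $\K$.
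\eroman
\end{Theorem}

The proof will show that (iii) can be tested on any axiomatization of $\K$, and with any $k$ such that $\K\vDash\pi_k$. We first deal with the varieties that are not permutative.

\begin{Proposition}\label{P:universal}
If a variety $\K$ is neither saturated nor permutative, then every semigroup embeds into an epimorphic extension of a member of $\K$.
\end{Proposition}

\begin{proof}
By Theorem \ref{T:lrb} we may assume that $\K$ contains neither $\LRB$ nor $\RRB$. Then $\N\subseteq\K$ by Theorem \ref{T:saturated}. So, if $\K\vDash u\approx v$ and $u$ is linear, then $v$ is a rearrangement of $u$. As $\K$ is not permutative, $u=v$. Hence $\Z\subseteq\K$ by Proposition \ref{P:words}(i), and Proposition \ref{P:Z} applies.
\end{proof}

The next proposition is a form of the results of Khan \cite{Kha85a}.

\begin{Proposition}\label{P:khan}
Let $\K\vDash\pi_k$, and let $A\in\K$ be dense in $B$. Then $B\in\K_k$.
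\end{Proposition}

\begin{proof}
As $B^k$ is an ideal, the relation
\begin{equation}\label{E:gamma}
\gamma=\{\langle s,t\rangle\in B\times B: psq=ptq\text{ for all }p,q\in B^k\}
\end{equation}
is a congruence of $B$. By Proposition \ref{P:dense}(iii) and $A\vDash\pi_k$, the image of $A$ in $B/\gamma$ is commutative. By Proposition \ref{P:dense}(iv), so is $B/\gamma$. This means that $B\vDash\pi_k$.

Let $\K\vDash u\approx v$. By duality, it remains to prove that $uq=vq$ for all $q\in B^k$ and all values in $B$ of the variables of $u\approx v$. We use induction on the number of variables whose value lies outside $A$. If there are none, the claim is clear.

Otherwise let $x$ be such a variable, and keep the values of the others fixed. By Proposition \ref{P:dense}(ii), the value of $x$ lies in $cB$ for some $c\in A^k$. Let $x$ occur $i$ times in $u$ and $j$ times in $v$. By symmetry we may assume $i\geq 1$, so that $w=u[c]$ belongs to $B^k$. For all $b\in B$ and $q\in B^k$, the equation $\pi_k$ and the induction hypothesis give
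\begin{equation}\label{E:khan}
u[cb]q=wb^iq\quad\text{and}\quad v[cb]q=v[c]b^jq=wb^jq.
\end{equation}
For $s,t\in B^I$, write $s\sim t$ when $wsq=wtq$ for all $q\in B^k$. This is a right congruence, and $st\sim ts$ by $\pi_k$. So it is a congruence with commutative quotient. Consequently, $b\mapsto b^i/{\sim}$ and $b\mapsto b^j/{\sim}$ are homomorphisms from $B$ to $B^I/{\sim}$. They agree on $A$, by \eqref{E:khan} and the induction hypothesis. Hence they agree on $B$, and \eqref{E:khan} gives $u[cb]q=v[cb]q$ for all $b\in B$.
\end{proof}

\begin{Proposition}\label{P:sufficient}
Let $\K\vDash\pi_k$, and let $A\in\K$ be dense in $B$. Then $B$ satisfies every equation that is $k$-stable in $\K$.
\end{Proposition}

\begin{proof}
Let $u\approx v$ be $k$-stable in $\K$. We again use induction on the number of variables whose value lies outside $A$, the base case being $A\vDash u\approx v$. Let $x$ be a variable with value $d\notin A$, and keep the other values fixed. Take $n\geq k$ such that (S1) or (S2) holds for $x$. By Proposition \ref{P:dense}(ii), $d=cbc'$ for some $c,c'\in A^n$ and $b\in B$. Recall from Proposition \ref{P:khan} that $B\in\K_k$. So (S1) gives $u[d]=v[d]$ at once.

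Suppose that (S2) holds. As $x$ occurs in $u$ or in $v$, one of the two equations in (S2) has sides of different length. Hence $B\vDash x^r\approx x^{2r}$ for some $r\geq 1$. Choose $j$ with $m^j\geq r$ and let $g=b^{m^j}$. Then $g^{r+1}=g$, and $j$ applications of (S2) give
\[
u[d]=u[cgc']\quad\text{and}\quad v[d]=v[cgc'].
\]
By the induction hypothesis, it suffices to prove that $cgc'\in A$.

Let $\gamma$ be the congruence \eqref{E:gamma}. As $B/\gamma$ is commutative, the rule $h(s)=s^{r+1}/\gamma$ defines a homomorphism $h\colon B\to B/\gamma$. The semigroup $h[A]$ is commutative and satisfies $x^{r+1}\approx x$. So it is a strong semilattice of groups, and it is saturated by Proposition \ref{P:strongsat}. Therefore $h[A]=h[B]$. In particular, $g/\gamma=h(g)=a^{r+1}/\gamma$ for some $a\in A$. Since $c,c'\in B^k$, we conclude that $cgc'=ca^{r+1}c'\in A$.
\end{proof}

\begin{Proposition}\label{P:necessary}
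Let $\K$ be an epimorphically closed variety satisfying $\pi_k$. Then every equation valid in $\K$ is $k$-stable in $\K$.
\end{Proposition}

\begin{proof}
Let $\K\vDash u\approx v$, let $x$ be a variable of this equation, and let $Y$ be the set of its other variables. By Proposition \ref{P:generic}(i), $G_Y/\theta_\K\in\K$. So $\theta_\K$ identifies the elements obtained from $u$ and $v$ by substituting $[0,1]$ for $x$. Apply Proposition \ref{P:generic}(ii) to this pair, and let $\xi_1,\dots,\xi_\ell$ be the atoms of $D$ from left to right. We obtain words
\[
u[\xi_1\cdots\xi_\ell]=g_0,\ g_1,\ \dots,\ g_r=v[\xi_1\cdots\xi_\ell],
\]
with $g_j=p_js_jq_j$ and $g_{j+1}=p_jt_jq_j$ as described there. Call step $j$ \emph{anchored} when $p_j$ or $q_j$ contains an atom. As $\mu$ vanishes on $Y$,
\begin{equation}\label{E:unanchored}
\text{if step $j$ is not anchored, then }\mu(g_j)\geq 0\text{ and }\mu(g_{j+1})\geq 0.
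\end{equation}

Let $P_1,Q_1,\dots,P_\ell,Q_\ell$ be linear words of length $k$ in pairwise disjoint sets of new variables. Let $\sigma$ be the substitution that sends each $\xi_i$ to $P_iQ_i$ and fixes $Y$. We write $w\equiv w'$ for $\K_k\vDash w\approx w'$. If step $j$ is anchored, then $\sigma(p_j)$ or $\sigma(q_j)$ has length at least $k$, and so $\sigma(g_j)\equiv\sigma(g_{j+1})$. Therefore, if all steps are anchored, then
\[
u[P_1Q_1\cdots P_\ell Q_\ell]\equiv v[P_1Q_1\cdots P_\ell Q_\ell],
\]
and (S1) follows by substitution.

Assume now that some step is not anchored. Let $y$ be a further new variable, and put $W_m=P_1y^mQ_1P_2Q_2\cdots P_\ell Q_\ell$.

\begin{Claim}
There is $\delta\geq 1$ such that $u[W_1]\equiv u[W_m]$ for every $m\geq 1$ such that $\delta$ divides $m-1$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $x$ occur $a$ times in $u$. The claim is trivial for $a=0$, so let $a\geq 1$. Let $j$ be the first step that is not anchored. If every atom occurred exactly $a$ times in $g_j$, we would have $\mu(g_j)=a\mu([0,1])<0$, contrary to \eqref{E:unanchored}. So some atom $\xi_i$ occurs $b\neq a$ times in $g_j$. For a word $g\in F_D$, let $|g|_i$ be the number of occurrences of $\xi_i$ in $g$.

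Each of $g_0,\dots,g_j$ contains an atom, because $a\geq 1$ and the steps before $j$ are anchored. For a word $g$ containing an atom and $c\geq 0$, let $g\langle c\rangle$ be obtained from $\sigma(g)$ by inserting $y^c$ after the first $k$ letters. Suppose instead that we insert a total of $c$ copies of $y$ into $\sigma(g)$, each in the middle of some factor $P_hQ_h$. Then the first $k$ and the last $k$ letters are unchanged. So, by $\pi_k$, the resulting word is $\equiv$-equivalent to $g\langle c\rangle$.

Consider a step $l<j$. Apply $\sigma$ to $g_l$ and $g_{l+1}$, and insert $y^c$ in the middle of the image of one atom of $p_l$ or $q_l$, at the same place in both words. The two resulting words differ by an equation of $\K$, applied to a factor with at least $k$ letters on one side. Hence
\[
g_l\langle c\rangle\equiv g_{l+1}\langle c\rangle.
\]
Next repeat this with the substitution that sends $\xi_i$ to $P_iyQ_i$ and otherwise agrees with $\sigma$. We obtain
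\[
g_l\langle c+|g_l|_i\rangle\equiv g_{l+1}\langle c+|g_{l+1}|_i\rangle.
\]
Following the second family of equivalences from $g_0$ to $g_j$, and the first one back, we get
\[
g_0\langle c+a\rangle\equiv g_j\langle c+b\rangle\equiv g_0\langle c+b\rangle\quad\text{for all }c\geq 0.
\]
Let $\delta=|a-b|$. Then $g_0\langle c\rangle\equiv g_0\langle c+\delta\rangle$ for all $c\geq a$. Consequently, if $\delta$ divides $m-1$, then
\[
u[W_1]\equiv g_0\langle a\rangle\equiv g_0\langle am\rangle\equiv u[W_m].\qedhere
\]
\end{proof}

Reading the sequence $g_0,\dots,g_r$ backwards gives the same statement for $v$, with some $\delta'\geq 1$. For $m=\delta\delta'+1$ we therefore have $u[W_1]\equiv u[W_m]$ and $v[W_1]\equiv v[W_m]$. Replacing the first and the last variable of $W_m$ by products of new variables of suitable lengths, we obtain (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:closed}]
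The variety $\K$ is epimorphically closed in case (i) trivially, in case (ii) by Theorem \ref{T:saturated}, and in case (iii) by Proposition \ref{P:sufficient}. Conversely, let $\K$ be epimorphically closed, and suppose that (i) and (ii) fail. Then $\K$ is not saturated, and by Proposition \ref{P:universal} it is permutative. By Theorem \ref{T:PY} it satisfies some $\pi_k$, and (iii) follows from Proposition \ref{P:necessary}.
\end{proof}

\begin{exa}
Stability is a genuine restriction (cf.\ \cite{Hig84}). Let $\K$ be defined by $\pi_1$ and $txt\approx xtx$. The second equation cannot be applied to a linear word, and all proper factors of $t\,w_{n,1}\,t$ are linear. So $\K_1$ identifies this word only with the words $t\,w\,t$ in which $w$ is a rearrangement of $w_{n,1}$. Hence both (S1) and (S2) fail for $x$, and $\K$ is not epimorphically closed.
\qed
\end{exa}

\section{Varieties of monoids}

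Let $A$ be a submonoid of a monoid $B$. Two semigroup homomorphisms $g,h\colon B\to C$ that agree on $A$ are monoid homomorphisms into $eCe$, where $e=g(1)=h(1)$. So $\dm(A,B)$ is also the dominion computed in the class of all monoids. We define saturated and epimorphically closed varieties of monoids as before, now with respect to monoid extensions. A variety of monoids is \emph{inverse} when all its members are inverse monoids.

\begin{Theorem}\label{T:monoids}
Let $\K$ be a variety of monoids.
\benroman
\item $\K$ is saturated if and only if it is inverse.
\item $\K$ is epimorphically closed if and only if it is inverse, commutative, or the variety of all monoids.
\eroman
\end{Theorem}

\begin{proof}
Howie and Isbell proved that $\dm(A,B)=A$ whenever $A$ is inverse \cite[Thm.~2.3]{HI67}. So inverse varieties are saturated and epimorphically closed. Assume from now on that $\K$ is not inverse, and let $\V$ be the variety of semigroups generated by $\K$.

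We claim that $A^I\in\K$ for every $A\in\V$. The two sides of an equation valid in $\K$ contain the same variables, for otherwise $\K$ would satisfy some $x^n\approx 1$ with $n\geq 1$ and consist of groups. Given an assignment in $A^I$, delete from such an equation the variables with value $1$. What remains is either $1\approx 1$ or an equation valid in $\V$. This proves the claim.

(i): If $\V$ were saturated, Theorem \ref{T:saturated} and Proposition \ref{P:structure}(ii), with $e=1$, would show that all members of $\K$ are Clifford, and hence inverse. So some $A\in\V$ has a proper epimorphic extension $B$. Then $B^I$ is a proper epimorphic extension of $A^I\in\K$.

(ii): Suppose that $\K$ is epimorphically closed and not commutative. A monoid satisfying some $\pi_k$ is commutative, so $\V$ is not permutative. As $\V$ is not saturated either, Proposition \ref{P:universal} and the claim show that every semigroup embeds into a member of $\K$. Hence $\K$ satisfies no nontrivial equation.

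Conversely, let $\K$ be commutative, and let $A\in\K$ be a dense submonoid of $B$. By Proposition \ref{P:khan}, $B\in\V_1$. If $\K\vDash u\approx v$, then $\V\vDash uy\approx vy$, and so $B\vDash uyz\approx vyz$, where $y$ and $z$ are new variables. Taking $y=z=1$, we obtain $B\in\K$. Finally, the variety of all monoids is trivially epimorphically closed.
\end{proof}

\begin{Remark}
A permutative variety contains neither $\LRB$ nor $\RRB$. So the proper varieties of semigroups fall into three disjoint classes, on which Theorems \ref{T:saturated} and \ref{T:closed} give the following answers.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
& saturated & epimorphically closed\\
\hline
containing none of $\N$, $\LRB$, $\RRB$ & yes & yes\\
\hline
permutative and containing $\N$ & no & iff the axioms are stable\\
\hline
all the others & no & no\\
\hline
\end{tabular}
\end{center}
For a variety in the last class, Proposition \ref{P:universal} shows more: no nontrivial equation holds in all epimorphic extensions of its members.
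\qed
\end{Remark}

\end{document}
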